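\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[parfill]{parskip}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{ass}[theorem]{Assumption}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\HS}{\mathcal{L}_2}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\renewcommand{\Re}{\operatorname{Re}}

\title[An energy proof of extrapolation]{An energy proof of the extrapolation result in the variational setting}
\author{Claude}
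\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bechtel and Veraar proved that a linear coercive stochastic evolution equation with symmetric drift operator has maximal $L^p$-regularity for some $p>2$. We give a short proof, based on one application of It\^o's formula and on Banach's fixed point theorem. It needs neither Stein interpolation nor any known result on maximal regularity. Fractional regularity in time is deduced from the same estimate by averaging over a parameter. The argument gives an explicit range of $p$ and does not use symmetry, which answers a question of Bechtel and Veraar.
\end{abstract}

\maketitle

\section{Introduction}

Let $V\hookrightarrow H\hookrightarrow V^*$ be a Gelfand triple of Hilbert spaces, and let $W$ be a cylindrical Brownian motion on a Hilbert space $U$. This paper is about the linear problem
\begin{equation}\label{eq:P}\tag{P}
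\left\{\begin{aligned}
\dd u+Au\dd t&=f\dd t+(Bu+g)\dd W,\\
u(0)&=u_0
\end{aligned}\right.
\end{equation}
on a finite interval $(0,T)$. The operators $A\in\cL(V,V^*)$ and $B\in\cL(V,\HS(U,H))$ depend on $(\omega,t)$ in a merely measurable way, subject to the following condition.

\begin{ass}\label{ass:AB}
For some $\lambda,\Lambda(A),\Lambda(B)>0$ and $M\ge0$, all $(\omega,t)$ and all $v\in V$,
\begin{gather*}
\Re\langle Av,v\rangle-\tfrac12\|Bv\|_{\HS}^2\ge\lambda\|v\|_V^2-M\|v\|_H^2,\\
\|Av\|_{V^*}\le\Lambda(A)\|v\|_V,\qquad \|Bv\|_{\HS}\le\Lambda(B)\|v\|_V.
\end{gather*}
\end{ass}

The variational theory solves \eqref{eq:P} in $L^2(\Omega\times(0,T);V)$, see \cite{LR}. For deterministic equations the exponent $2$ can be increased slightly \cite{DER}. Bechtel and Veraar \cite[Theorems~1.2 and~2.2]{BV} obtained such an improvement for \eqref{eq:P}, together with better regularity of the paths, provided that $A$ is symmetric.

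Their proof places $(A,B)$ in an analytic family of coercive pairs, shows that the solutions are analytic in the parameter, and applies Stein interpolation. One endpoint is a perturbation theorem, which rests on deterministic and stochastic maximal $L^p$-regularity \cite{dS,NVW} and on the method of continuity. Initial values and path regularity are then handled by further results from the theory of stochastic maximal regularity.

\subsection*{A new proof for the linear problem}

We prove their theorem by an energy estimate, and without the symmetry condition.

\begin{theorem}[Extrapolation without symmetry]\label{thm:intro}
Let Assumption~\ref{ass:AB} hold, and put
\begin{equation}\label{eq:p0}
L=\max\{\Lambda(A),2\lambda\},\qquad \eta=\lambda^2/L^2,\qquad p_0=2+\eta/3.
\end{equation}
Let $p\in[2,p_0]$, and let $f$, $g$, $u_0$ be adapted $L^p$-data with values in $V^*$, $\HS(U,H)$ and $(H,V)_{1-2/p,p}$, respectively. Then \eqref{eq:P} has exactly one solution in $L^p(\Omega\times(0,T);V)$. It has finite $p$-th moments in
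\[
C([0,T];(H,V)_{1-2/p,p})\quad\text{and}\quad C^{\theta-1/p}([0,T];[H,V]_{1-2\theta}),\quad \tfrac1p<\theta<\tfrac12.
\]
\end{theorem}

The full statement is Theorem~\ref{thm:main}. To describe the proof, let $A_0\colon V\to V^*$ be the Riesz isomorphism, and set
\[
\Phi(x)=\int_0^\infty\|\e^{-sA_0}x\|_V^p\dd s.
\]
For $p=2$ this is the usual energy $\frac12\|x\|_H^2$. If $\dd u+\mu A_0u\dd t=F\dd t+G\dd W$ and $u(0)=0$, then It\^o's formula for $\Phi(u)$ gives
\begin{equation}\label{eq:idea}
(3-p)\,\E\int_0^T\|u\|_V^p\dd t\le\E\int_0^T\Bigl(\frac{\|F\|_{V^*}^2}{\mu^2}+(p-1)\frac{\|G\|_{\HS}^2}{\mu}\Bigr)^{p/2}\dd t.
\end{equation}
Problem \eqref{eq:P} is of this form, with $F=(\mu A_0-A)u+f$ and $G=Bu+g$. For $p=2$ and a suitable $\mu$, coercivity makes the resulting fixed point map a strict contraction. The factors $3-p$ and $p-1$ equal $1$ at $p=2$, so the map remains a strict contraction for slightly larger $p$.

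Several ingredients come from earlier work.
\begin{itemize}
\item The functional $\Phi$ is the $p$-th power of the classical semigroup norm of the trace space. Egert, Giesselmann and Hoffmann \cite{EGH} recently used the same functional to prove deterministic maximal regularity for contraction semigroups on Lebesgue spaces. They reduce to bounded generators and differentiate the functional along solutions, and \eqref{eq:D0} below appears in their work. What we add are Hilbert space bounds for $\Phi'$ and for the It\^o correction $\Phi''$ that lose nothing as $p\downarrow2$.
\item Gaining integrability by perturbing a model operator whose constant tends to $1$ is the method of Meyers \cite{Me}. The contraction built from the Riesz isomorphism goes back to Zarantonello \cite{Za}, and Gr\"oger \cite{Gr1,Gr2} used it for this purpose. Agresti \cite[Appendix~A]{Ag} carried out Meyers' argument for second order SPDEs with transport noise, starting from maximal regularity for the stochastic heat equation.
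\item As in \cite{BV}, we use $A_0$ as the reference operator and recover the path regularity from the autonomous equation. Apart from the constants, our estimates for that equation are known \cite{dS,NVW}. Here they are proved directly.
\end{itemize}

\subsection*{Universal compactness}

The tightness result \cite[Theorem~1.3]{BV} extends in the same way.

\begin{corollary}\label{cor:tight}
Let $V\hookrightarrow H$ be compact. Fix $T$, the constants in Assumption~\ref{ass:AB}, and $p\in(2,p_0]$. As $(A,B)$ ranges over all admissible pairs and the data range over a bounded set in the spaces of Theorem~\ref{thm:intro}, the laws of the solutions form a tight family on $C([0,T];H)$.
\end{corollary}

\subsection*{The open problems of Bechtel and Veraar}

Theorem~\ref{thm:intro} and Corollary~\ref{cor:tight} answer \cite[Problem~1.5]{BV} affirmatively. Their Problem~1.6 asks about nonlinear monotone operators. Remark~\ref{rem:nonlinear} covers the Lipschitz, strongly monotone case. We do not treat the general one.

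\subsection*{Organization of the paper}

Section~\ref{sec:main} contains the precise statement. The energy estimate is proved in Section~\ref{sec:energy}, and Section~\ref{sec:time} converts it into regularity in time. The fixed point argument in Section~\ref{sec:ext} completes the proof.

\subsection*{Notation}
\begin{itemize}
\item $\|G\|_{\HS}^2=\sum_k\|Ge_k\|_H^2$, where $(e_k)$ is an orthonormal basis of $U$.
\item $\LL^p(Y)$ is the space of progressively measurable elements of $L^p(\Omega\times(0,T);Y)$.
\item $X_p=(H,V)_{1-2/p,p}$ carries the norm of the $K$-method. For $p=2$ it is read as $H$.
\item $H^{\theta,p}(\R;Y)$ is normed by the $L^p(\R;Y)$-norm of the inverse Fourier transform of $(1+\tau^2)^{\theta/2}\widehat v(\tau)$, where $\widehat v(\tau)=\int\e^{-\ii\tau t}v(t)\dd t$. The space $H^{\theta,p}(0,T;Y)$ consists of the restrictions, with the quotient norm.
\item Constants implicit in $\lesssim$ and $\simeq$ depend only on the subscripts shown.
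\end{itemize}

\section{Main extrapolation result}\label{sec:main}

\begin{ass}\label{ass:setting}
The spaces $V$ and $H$ are complex and separable, $V$ is dense in $H$, and $\|v\|_H\le c\|v\|_V$. The space $U$ is real and separable, and $W$ is a $U$-cylindrical Brownian motion for a filtration $(\cF_t)$. The pair $(A,B)$ satisfies Assumption~\ref{ass:AB}, and $Av$ and $Bv$ are progressively measurable for every $v\in V$.
\end{ass}

Real spaces are covered by complexification. A \emph{solution} in $\LL^p(V)$ is an element with a version that is continuous in $V^*$ and almost surely satisfies the integrated equation in $V^*$ for all $t\in[0,T]$. We abbreviate
\[
C_{u_0,f,g}=\|u_0\|_{L^p(\Omega;X_p)}+\|f\|_{\LL^p(V^*)}+\|g\|_{\LL^p(\HS)}.
\]

\begin{theorem}\label{thm:main}
Let Assumption~\ref{ass:setting} hold, and let $p\in[2,p_0]$ with $p_0$ from \eqref{eq:p0}. For all $f\in\LL^p(V^*)$, $g\in\LL^p(\HS)$ and $u_0\in L^p_{\cF_0}(\Omega;X_p)$, problem \eqref{eq:P} has a unique solution $u\in\LL^p(V)$, and
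\begin{align}
\|u\|_{L^p(\Omega;H^{\theta,p}(0,T;[H,V]_{1-2\theta}))}&\le K_\theta\,C_{u_0,f,g},&&0\le\theta<\tfrac12,\label{eq:bessel}\\
\|u\|_{L^p(\Omega;C([0,T];X_p))}&\le K_p\,C_{u_0,f,g},\label{eq:trace}\\
\|u\|_{L^p(\Omega;C^{\theta-1/p}([0,T];[H,V]_{1-2\theta}))}&\le K_{\theta,p}\,C_{u_0,f,g},&&\tfrac1p<\theta<\tfrac12.\label{eq:holder}
\end{align}
Besides their subscripts, the constants depend only on $\lambda$, $\Lambda(A)$, $\Lambda(B)$, $M$, $T\vee1$ and the embedding constant $c$.
\end{theorem}

\begin{remark}[Constants]
In \cite[Theorem~2.2]{BV} the dependence on the triple is not displayed, and $M$ and $p$ are not listed for \eqref{eq:holder}. None of the three can be dropped. Let $B=0$, $g=0$ and $\theta>1/p$.

For $V=H=\mathbb C$, $\|x\|_V=|x|/c$, $A=A_0$, $f=0$ and $u_0=1$, the constants in \eqref{eq:bessel} and \eqref{eq:holder} are at least of order $c^{2\theta-2/p}$ as $c\to\infty$. Now let $V\ne H$. In the notation of Section~\ref{sec:energy}, $A=(1-P_n)A_0$ is admissible with $\lambda=\Lambda(A)=1$ and $M=n$, and $u(t)=tx$ is a solution for $f=x\in H_n$. This forces a dependence on $M$. Finally, a constant in \eqref{eq:holder} that stays bounded as $p\downarrow1/\theta$ would give, at $t=0$, the false embedding $(H,V)_{1-2\theta,1/\theta}\hookrightarrow[H,V]_{1-2\theta}$.
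\end{remark}

\begin{proof}[Proof of Corollary~\ref{cor:tight}]
We argue as in \cite{BV}. Fix $\theta\in(1/p,1/2)$. The embedding $[H,V]_{1-2\theta}\hookrightarrow H$ is compact, so balls of the H\"older space in \eqref{eq:holder} are relatively compact in $C([0,T];H)$ by the Arzel\`a--Ascoli theorem. Now use \eqref{eq:holder} and Chebyshev's inequality.
\end{proof}

\section{\texorpdfstring{$L^p$}{Lp}-estimates for the autonomous case}\label{sec:energy}

In this section and the next, $2\le p\le5/2$.

Define $A_0$ by $\langle A_0u,v\rangle=(u|v)_V$. Its part in $H$ is self-adjoint with form domain $V$. By the spectral theorem we may assume that $H=L^2(\Sigma,\nu)$ and that $A_0$ is multiplication by a function $a\ge c^{-2}$. Then
\begin{equation}\label{eq:norms}
\|x\|_V=\|a^{1/2}x\|_H,\quad \|x\|_{V^*}=\|a^{-1/2}x\|_H,\quad \|x\|_{[H,V]_{1-2\theta}}=\|a^{-\theta}x\|_V,
\end{equation}
see \cite[Theorem~5.5.3]{BL} for the last identity. Since $\int_0^\infty a\e^{-2sa}\dd s=\frac12$, we have
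\begin{equation}\label{eq:square}
\int_0^\infty\|\e^{-sa}x\|_V^2\dd s=\tfrac12\|x\|_H^2,\qquad \int_0^\infty\|\e^{-sa}x\|_H^2\dd s=\tfrac12\|x\|_{V^*}^2.
\end{equation}
Let $P_n$ be multiplication by $\mathbf 1_{\{a\le n\}}$, and let $H_n=P_nH$. On $H_n$ the operator $A_0$ is bounded and the norms in \eqref{eq:norms} are equivalent.

\subsection{The energy functional}

\begin{definition}
For $x\in H$ put $\Phi(x)=\int_0^\infty\|\e^{-sa}x\|_V^p\dd s\in[0,\infty]$.
\end{definition}

The first lemma is classical. We prove it in order to keep track of the constants.

\begin{lemma}\label{lem:trace}
For $x\in H$ one has $\Phi(x)\lesssim\|x\|_{X_p}^p\lesssim_p\Phi(x)$.
\end{lemma}

\begin{proof}
For $p=2$ use \eqref{eq:square}. Let $p>2$. Minimizing pointwise on $\Sigma$, we find for the $K$-functional of $(H,V)$ that
\begin{align*}
K(\sqrt r,x)^2&\simeq\inf_{v\in V}\bigl(\|x-v\|_H^2+r\|v\|_V^2\bigr)=\int_\Sigma\frac{ra}{1+ra}|x|^2\dd\nu\\
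&\simeq\int_\Sigma(1-\e^{-2ra})|x|^2\dd\nu=2\int_0^r\|\e^{-sa}x\|_V^2\dd s.
\end{align*}
Hence
\[
\|x\|_{X_p}^p=\int_0^\infty t^{1-p}K(t,x)^p\dd t\simeq\int_0^\infty\Bigl(\frac1r\int_0^r\|\e^{-sa}x\|_V^2\dd s\Bigr)^{p/2}\dd r.
\]
The average is at least $\|\e^{-ra}x\|_V^2$, which gives the first inequality. The second is Hardy's inequality in $L^{p/2}(0,\infty)$.
\end{proof}

\begin{lemma}\label{lem:derivatives}
On $H_n$, regarded as a real Hilbert space, $\Phi$ is of class $C^2$, with derivatives that are uniformly continuous on bounded sets. For $x,h\in H_n$,
\begin{align}
\Phi'(x)(ax)&=\|x\|_V^p,\label{eq:D0}\\
|\Phi'(x)h|&\le\tfrac p2\,\|x\|_V^{p-1}\|h\|_{V^*},\label{eq:D1}\\
\Phi''(x)(h,h)&\le\tfrac{p(p-1)}2\,\|x\|_V^{p-2}\|h\|_H^2,\label{eq:D2}\\
|\Phi'(x)h|^2&\le\tfrac{p^2}2\,\Phi(x)\|x\|_V^{p-2}\|h\|_H^2.\label{eq:D3}
\end{align}
\end{lemma}

\begin{proof}
Write $x_s=\e^{-sa}x$ and $h_s=\e^{-sa}h$. The function $\|\cdot\|_V^p$ has the asserted smoothness, and $\e^{-sa}\le\e^{-s/c^2}$. We may therefore differentiate under the integral sign, and obtain
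\begin{align*}
\Phi'(x)h&=p\int_0^\infty\|x_s\|_V^{p-2}\Re(x_s|h_s)_V\dd s,\\
\Phi''(x)(h,h)&\le p(p-1)\int_0^\infty\|x_s\|_V^{p-2}\|h_s\|_V^2\dd s.
\end{align*}
For $h=ax$ the first expression is $-\int_0^\infty\partial_s\|x_s\|_V^p\dd s$, which proves \eqref{eq:D0}. In the other three claims we use $\|x_s\|_V^{p-2}\le\|x\|_V^{p-2}$ and \eqref{eq:square}. This gives \eqref{eq:D2} at once. Next, $(x_s|h_s)_V=(ax_s|h_s)_H$, and by the Cauchy--Schwarz inequality
\[
\int_0^\infty\|ax_s\|_H\|h_s\|_H\dd s\le\tfrac12\|ax\|_{V^*}\|h\|_{V^*}=\tfrac12\|x\|_V\|h\|_{V^*}.
\]
This gives \eqref{eq:D1}. Finally, \eqref{eq:D3} follows from
\[
|\Phi'(x)h|^2\le p^2\int_0^\infty\|x_s\|_V^{2p-2}\dd s\int_0^\infty\|h_s\|_V^2\dd s.\qedhere
\]
\end{proof}

\subsection{The energy estimate}

For $\mu>0$ consider the problem
\begin{equation}\label{eq:Pmu}\tag{$\mathrm P_\mu$}
\dd u+\mu A_0u\dd t=F\dd t+G\dd W,\qquad u(0)=u_0.
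\end{equation}

\begin{proposition}\label{prop:energy}
Let $F\in\LL^p(V^*)$, $G\in\LL^p(\HS)$ and $u_0\in L^p_{\cF_0}(\Omega;X_p)$. Put
\[
D=\Bigl(\frac{\|F\|_{V^*}^2}{\mu^2}+(p-1)\frac{\|G\|_{\HS}^2}{\mu}\Bigr)^{1/2},\qquad R=\frac2\mu\,\E\Phi(u_0)+\E\int_0^TD^p\dd t.
\]
Then \eqref{eq:Pmu} has a unique solution $u\in\LL^p(V)$. Its paths are continuous in $X_p$, and
\begin{gather}
\frac2\mu\,\E\Phi(u(T))+(3-p)\|u\|_{\LL^p(V)}^p\le R,\label{eq:energy}\\
\E\sup_{t\le T}\Phi(u(t))\lesssim\mu R.\label{eq:sup}
\end{gather}
\end{proposition}

\begin{proof}
\textbf{Step 1}: Data with values in $H_n$.

Suppose that $P_n$ leaves $u_0$, $F$ and $G$ unchanged. Since $a$ is bounded on $H_n$,
\[
u(t)=\e^{-\mu ta}\Bigl(u_0+\int_0^t\e^{\mu ra}F\dd r+\int_0^t\e^{\mu ra}G\dd W\Bigr)
\]
is a solution. It lies in $L^p(\Omega;C([0,T];H_n))$ by the Burkholder--Davis--Gundy (BDG) inequality. By Lemma~\ref{lem:derivatives}, It\^o's formula in the Hilbert space $H_n$ (see \cite[Chapter~4]{DZ}) applies to $\Phi$. It reads $\dd\Phi(u)=b\dd t+\dd N$, where $N=\int_0^\cdot\Phi'(u)G\dd W$ and
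\[
b=\Phi'(u)(F-\mu au)+\frac12\sum_k\Phi''(u)(Ge_k,Ge_k).
\]
We use \eqref{eq:D0}--\eqref{eq:D2}, then $2\|u\|_V\|F\|_{V^*}\le\mu\|u\|_V^2+\mu^{-1}\|F\|_{V^*}^2$, and then Young's inequality $p\|u\|_V^{p-2}D^2\le(p-2)\|u\|_V^p+2D^p$. This yields
\begin{align*}
b&\le-\mu\|u\|_V^p+\frac p4\|u\|_V^{p-2}\bigl(2\|u\|_V\|F\|_{V^*}+(p-1)\|G\|_{\HS}^2\bigr)\\
&\le-\mu\|u\|_V^p+\frac{\mu p}4\bigl(\|u\|_V^p+\|u\|_V^{p-2}D^2\bigr)\\
&\le\frac\mu2\bigl(D^p-(3-p)\|u\|_V^p\bigr).
\end{align*}
Consequently,
\begin{equation}\label{eq:pathwise}
\Phi(u(t))+\frac{\mu(3-p)}2\int_0^t\|u\|_V^p\dd r\le\Phi(u_0)+\frac\mu2\int_0^tD^p\dd r+N(t).
\end{equation}
The number $S=\E\sup_t\Phi(u(t))$ is finite. By the BDG inequality, \eqref{eq:D3}, the bound $\|G\|_{\HS}^2\le\mu D^2$ and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:BDG}
\E\sup_t|N(t)|\lesssim S^{1/2}\Bigl(\mu\,\E\int_0^T\|u\|_V^{p-2}D^2\dd t\Bigr)^{1/2}<\infty.
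\end{equation}
So $N$ is a martingale, and taking expectations in \eqref{eq:pathwise} proves \eqref{eq:energy}. By \eqref{eq:energy} and Young's inequality, the middle term in \eqref{eq:BDG} is $\lesssim(S\mu R)^{1/2}$. Taking the supremum in \eqref{eq:pathwise} thus gives $S\lesssim\mu R+(S\mu R)^{1/2}$, which proves \eqref{eq:sup}.

\textbf{Step 2}: General data.

By dominated convergence and Lemma~\ref{lem:trace}, $(P_nu_0,P_nF,P_nG)$ converges to $(u_0,F,G)$ in the data spaces. Let $u^n$ be the corresponding solutions from Step~1. Applied to $u^n-u^m$, that step shows that $(u^n)$ is a Cauchy sequence in $\LL^p(V)$ and in $L^p(\Omega;C([0,T];X_p))$. The equation and both estimates pass to the limit.

If $u$ is a solution with zero data, then $P_nu$ solves $w'+\mu aw=0$, $w(0)=0$, pathwise in $H_n$. Hence $P_nu=0$ for all $n$, which proves uniqueness.
\end{proof}

\section{Regularity in time for the autonomous case}\label{sec:time}

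By \eqref{eq:energy}, the contribution of $F$ and $G$ to the solution of \eqref{eq:Pmu} is $O(\mu^{-1/2})$ as $\mu\to\infty$. We trade this decay for $\theta<\frac12$ derivatives in time. The average over $\mu$ used below is an instance of Balakrishnan's formula for fractional powers \cite{Ba}. It produces a version of the auxiliary process in the factorization method \cite{DKZ}.

To deal with the Bessel potential norm we need two textbook facts. Let $Y$ be a Hilbert space.
\begin{itemize}
\item \emph{Mikhlin's theorem} \cite[Theorem~6.1.6]{BL}. If $m\in C^1(\R;\cL(Y))$ and $\|m(\tau)\|+\|\tau m'(\tau)\|\le K$ for all $\tau$, then the Fourier multiplier with symbol $m$ has norm $\lesssim K$ on $L^p(\R;Y)$, uniformly for $2\le p\le5/2$.
\item \emph{Sobolev's embedding}. For $1/p<\theta<1$ one has $H^{\theta,p}(\R;Y)\hookrightarrow C^{\theta-1/p}(\R;Y)$, with a constant depending only on $\theta$ and $p$. This follows from the scalar case by pairing with unit vectors of $Y$.
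\end{itemize}

\begin{proposition}\label{prop:time}
Let $u$ be the solution in Proposition~\ref{prop:energy} for $\mu=1$, and let $0<\theta<\frac12$. Then
\[
\|u\|_{L^p(\Omega;H^{\theta,p}(0,T;[H,V]_{1-2\theta}))}\lesssim_{\theta,c}C_{u_0,F,G}.
\]
\end{proposition}

\begin{proof}
By linearity and the approximation in the previous proof, we may assume that the data take values in $H_n$.

\textbf{Step 1}: A family of solutions on the line.

For $\mu\ge1$ let $v_\mu$ solve \eqref{eq:Pmu} with the same $F$ and $G$, but with initial value $\frac2{1+\mu}u_0$. Extend it continuously to $\R$ by
\[
v_\mu(t)=\e^{ta}v_\mu(0)\quad(t<0),\qquad v_\mu(t)=\e^{-\mu(t-T)a}v_\mu(T)\quad(t>T).
\]
Then $v_1$ extends $u$. By the definition of $\Phi$, \eqref{eq:energy} and Lemma~\ref{lem:trace},
\begin{equation}\label{eq:decay}
\begin{aligned}
\E\int_\R\|v_\mu\|_V^p\dd t&=\E\Phi(v_\mu(0))+\|v_\mu\|_{\LL^p(V)}^p+\frac1\mu\,\E\Phi(v_\mu(T))\\
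&\lesssim\mu^{-p/2}C_{u_0,F,G}^p.
\end{aligned}
\end{equation}
The same holds with $2$ in place of $p$.

Let $Z(t)=\int_0^tF\dd r+\int_0^tG\dd W$, continued by $0$ to the left of $[0,T]$ and by $Z(T)$ to the right. Almost surely, in the sense of distributions on $\R$,
\[
v_\mu'+\mu av_\mu=2a\e^{ta}u_0\mathbf 1_{\{t<0\}}+Z'.
\]
The right-hand side does not depend on $\mu$. Since the paths decay exponentially, we can take Fourier transforms and get
\begin{equation}\label{eq:resolvent}
\widehat v_\mu(\tau)=\frac{\ii\tau+a}{\ii\tau+\mu a}\,\widehat v_1(\tau).
\end{equation}
Equivalently, $v_\mu=v_1-(\mu-1)\int_0^\infty a\e^{-\mu sa}v_1(\cdot-s)\dd s$. As $c^{-2}\le a\le n$ on $H_n$, this shows that $\mu\mapsto v_\mu$ is continuous in $L^q(\Omega\times\R;V)$ for $q\in\{2,p\}$.

\textbf{Step 2}: Averaging over $\mu$.

By \eqref{eq:decay} and $0<\theta<\frac12$, the Bochner integral
\[
y=\frac{\sin\pi\theta}{\pi}\int_1^\infty(\mu-1)^{\theta-1}v_\mu\dd\mu
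\]
converges in both of these spaces, and $\|y\|_{L^p(\Omega\times\R;V)}\lesssim_\theta C_{u_0,F,G}$. We compute $\widehat y$ from \eqref{eq:resolvent} and Euler's integral
\[
\frac{\sin\pi\theta}{\pi}\int_0^\infty r^{\theta-1}\frac z{z+ra}\dd r=z^\theta a^{-\theta}\qquad(\Re z>0).
\]
With $z=\ii\tau+a$ and $r=\mu-1$ we obtain $\widehat y=(\ii\tau+a)^\theta a^{-\theta}\widehat v_1$. In other words,
\[
(1+\tau^2)^{\theta/2}a^{-\theta}\widehat v_1=m(\tau)\widehat y,\qquad m(\tau)=(1+\tau^2)^{\theta/2}(\ii\tau+a)^{-\theta}.
\]
Pointwise on $\Sigma$ we have $|m|\le\max\{1,c\}$ and
\[
|\tau m'|=\theta\,|m|\,\Bigl|\frac{\tau^2}{1+\tau^2}-\frac{\ii\tau}{\ii\tau+a}\Bigr|\le|m|.
\]
So Mikhlin's theorem with $Y=V$ and \eqref{eq:norms} give, almost surely,
\[
\|v_1\|_{H^{\theta,p}(\R;[H,V]_{1-2\theta})}\lesssim_c\|y\|_{L^p(\R;V)}.
\]
Take $L^p(\Omega)$-norms and restrict to $(0,T)$.
\end{proof}

\section{Extrapolation by a fixed point argument}\label{sec:ext}

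Recall $L$, $\eta$ and $p_0$ from \eqref{eq:p0}. Since $\eta\le\frac14$, we have $p_0<\frac52$.

\begin{lemma}\label{lem:contraction}
Let Assumption~\ref{ass:AB} hold with $M=0$ and with $L$ in place of $\Lambda(A)$. Then, for $\mu=L^2/\lambda$ and $v\in V$,
\[
\frac{\|(\mu A_0-A)v\|_{V^*}^2}{\mu^2}+\frac{\|Bv\|_{\HS}^2}\mu\le(1-\eta)\|v\|_V^2.
\]
\end{lemma}

\begin{proof}
We have $\|A_0v\|_{V^*}=\|v\|_V$ and $(Av|A_0v)_{V^*}=\langle Av,v\rangle$. So the left-hand side equals
\[
\|v\|_V^2-\frac2\mu\Bigl(\Re\langle Av,v\rangle-\frac12\|Bv\|_{\HS}^2\Bigr)+\frac{\|Av\|_{V^*}^2}{\mu^2}.
\]
This is at most $(1-2\lambda/\mu+L^2/\mu^2)\|v\|_V^2=(1-\eta)\|v\|_V^2$.
\end{proof}

\begin{proposition}\label{prop:fixed}
Under the hypotheses of Theorem~\ref{thm:main}, problem \eqref{eq:P} has a unique solution $u\in\LL^p(V)$, and $\|u\|_{\LL^p(V)}\lesssim_{\lambda,L,M,T\vee1,c}C_{u_0,f,g}$.
\end{proposition}

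\begin{proof}
\textbf{Step 1}: Reduction to $M=0$.

Passing to $\e^{-2Mt}u$ replaces $A$ by $A+2M$ and multiplies $f$ and $g$ by $\e^{-2Mt}$. To keep $p_0$ independent of $M$, we also give $V$ the equivalent Hilbert norm defined by $\|v\|_\sim^2=\|v\|_V^2+\frac M\lambda\|v\|_H^2$. Then
\begin{gather*}
\Re\langle(A+2M)v,v\rangle-\tfrac12\|Bv\|_{\HS}^2\ge\lambda\|v\|_\sim^2,\\
|\langle(A+2M)v,w\rangle|\le L\bigl(\|v\|_V\|w\|_V+\tfrac M\lambda\|v\|_H\|w\|_H\bigr)\le L\|v\|_\sim\|w\|_\sim.
\end{gather*}
The norms of $V$, $V^*$ and $X_p$ change by at most the factor $(1+Mc^2/\lambda)^{1/2}$. Working in the new triple, with its own $A_0$, we may thus assume the hypotheses of Lemma~\ref{lem:contraction}, with the same $\lambda$ and $L$.

\textbf{Step 2}: The contraction.

Let $\mu=L^2/\lambda$. For $v\in\LL^p(V)$ let $\Gamma v\in\LL^p(V)$ be the solution of \eqref{eq:Pmu} with initial value $u_0$ and
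\[
F=(\mu A_0-A)v+f,\qquad G=Bv+g.
\]
The solutions of \eqref{eq:P} in $\LL^p(V)$ are exactly the fixed points of $\Gamma$. The difference $\Gamma v-\Gamma w$ solves \eqref{eq:Pmu} with initial value $0$ and data $(\mu A_0-A)(v-w)$ and $B(v-w)$. Put $\kappa=1-\eta/3$. From $p\le2+\eta/3$ we get
\[
3-p\ge\kappa,\qquad(p-1)(1-\eta)\le1-2\eta/3\le\kappa^2.
\]
By Lemma~\ref{lem:contraction}, the function $D$ belonging to these data satisfies
\[
D^2\le(p-1)(1-\eta)\|v-w\|_V^2\le\kappa^2\|v-w\|_V^2.
\]
Hence \eqref{eq:energy} gives $\kappa\|\Gamma v-\Gamma w\|_{\LL^p(V)}^p\le\kappa^p\|v-w\|_{\LL^p(V)}^p$. So $\Gamma$ has Lipschitz constant at most $\kappa^{1-1/p}\le\sqrt\kappa<1$. It has a unique fixed point $u$, and
\[
\|u\|_{\LL^p(V)}\le(1-\sqrt\kappa)^{-1}\|\Gamma0\|_{\LL^p(V)}\lesssim_{\lambda,L}C_{u_0,f,g}
\]
by \eqref{eq:energy} and Lemma~\ref{lem:trace}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
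We return to the original norms and take $u$ from Proposition~\ref{prop:fixed}. It solves \eqref{eq:Pmu} with $\mu=1$, $F=(A_0-A)u+f$ and $G=Bu+g$. Moreover,
\[
C_{u_0,F,G}\le C_{u_0,f,g}+(1+\Lambda(A)+\Lambda(B))\|u\|_{\LL^p(V)}\le KC_{u_0,f,g},
\]
where $K$ depends only on $\lambda$, $\Lambda(A)$, $\Lambda(B)$, $M$, $T\vee1$ and $c$. Now \eqref{eq:bessel} is Proposition~\ref{prop:fixed} for $\theta=0$ and follows from Proposition~\ref{prop:time} for $\theta>0$. Proposition~\ref{prop:energy} and Lemma~\ref{lem:trace} give \eqref{eq:trace}. Finally, \eqref{eq:holder} follows from \eqref{eq:bessel} by Sobolev's embedding.
\end{proof}

\begin{remark}[Nonlinear operators]\label{rem:nonlinear}
Theorem~\ref{thm:main} also holds for nonlinear $A$ and $B$ that vanish at $0$ and satisfy Assumption~\ref{ass:AB} with $A(v)-A(w)$, $B(v)-B(w)$ and $v-w$ in place of $Av$, $Bv$ and $v$. Indeed, the proof of Lemma~\ref{lem:contraction} applies to such differences. The only other change is that Step~1 of Proposition~\ref{prop:fixed} now leads to the maps $\e^{-2Mt}A(\e^{2Mt}v)+2Mv$ and $\e^{-2Mt}B(\e^{2Mt}v)$, whose differences obey the bounds stated there.
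\end{remark}

\begin{thebibliography}{99}

\bibitem{Ag} A.~Agresti, \emph{On anomalous dissipation induced by transport noise}, arXiv:2405.03525.

\bibitem{Ba} A.~V.~Balakrishnan, \emph{Fractional powers of closed operators and the semigroups generated by them}, Pacific J. Math. \textbf{10} (1960), 419--437.

\bibitem{BV} S.~Bechtel and M.~Veraar, \emph{An extrapolation result in the variational setting: improved regularity, compactness, and applications to quasilinear systems}, Stoch. Partial Differ. Equ. Anal. Comput. \textbf{13} (2025), 2000--2038. Numbering as in arXiv:2311.01271.

\bibitem{BL} J.~Bergh and J.~L\"ofstr\"om, \emph{Interpolation Spaces. An Introduction}, Springer, 1976.

\bibitem{DKZ} G.~Da~Prato, S.~Kwapie\'n and J.~Zabczyk, \emph{Regularity of solutions of linear stochastic equations in Hilbert spaces}, Stochastics \textbf{23} (1987), 1--23.

\bibitem{DZ} G.~Da~Prato and J.~Zabczyk, \emph{Stochastic Equations in Infinite Dimensions}, 2nd ed., Cambridge University Press, 2014.

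\bibitem{dS} L.~de~Simon, \emph{Un'applicazione della teoria degli integrali singolari allo studio delle equazioni differenziali lineari astratte del primo ordine}, Rend. Sem. Mat. Univ. Padova \textbf{34} (1964), 205--223.

\bibitem{DER} K.~Disser, A.~F.~M.~ter~Elst and J.~Rehberg, \emph{On maximal parabolic regularity for non-autonomous parabolic operators}, J. Differential Equations \textbf{262} (2017), 2039--2072.

\bibitem{EGH} M.~Egert, J.~Giesselmann and M.~Hoffmann, \emph{Quantitative maximal $L^p$-regularity for generators of real contraction semigroups}, arXiv:2610.23357.

\bibitem{Gr1} K.~Gr\"oger, \emph{A $W^{1,p}$-estimate for solutions to mixed boundary value problems for second order elliptic differential equations}, Math. Ann. \textbf{283} (1989), 679--687.

\bibitem{Gr2} K.~Gr\"oger, \emph{$W^{1,p}$-estimates of solutions to evolution equations corresponding to nonsmooth second order elliptic differential operators}, Nonlinear Anal. \textbf{18} (1992), 569--577.

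\bibitem{LR} W.~Liu and M.~R\"ockner, \emph{Stochastic Partial Differential Equations: An Introduction}, Springer, 2015.

\bibitem{Me} N.~G.~Meyers, \emph{An $L^p$-estimate for the gradient of solutions of second order elliptic divergence equations}, Ann. Scuola Norm. Sup. Pisa (3) \textbf{17} (1963), 189--206.

\bibitem{NVW} J.~van~Neerven, M.~Veraar and L.~Weis, \emph{Stochastic maximal $L^p$-regularity}, Ann. Probab. \textbf{40} (2012), 788--812.

\bibitem{Za} E.~H.~Zarantonello, \emph{Solving functional equations by contractive averaging}, Technical Report 160, Mathematics Research Center, University of Wisconsin, Madison, 1960.

\end{thebibliography}

\end{document}
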